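\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\Bc}{\overline B}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Szeg\H o's problem and plurisubharmonic weights in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the boundary moduli of bounded holomorphic functions in the unit ball of $\C^d$. Below every bounded non-negative function on the sphere there is a largest modulus, and it is the radial limit of a weighted $L^1$ distance of Szeg\H o's type. We also sharpen an example of Korenblum and McCarthy. A H\"older continuous weight on the closed ball with plurisubharmonic logarithm always restricts to a modulus. For $d\ge2$, if H\"older continuity is replaced by any weaker modulus of continuity, or by $C^\infty$ smoothness on the sphere, then the weight can have a single zero and still dominate no non-zero bounded holomorphic function.
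\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Write $B$ for the open unit ball of $\C^d$, $S$ for the unit sphere, $\sigma$ for the rotation-invariant probability measure on $S$, and $e_1=(1,0,\dots,0)$. We identify a function in $H^\infty=H^\infty(B)$ with its boundary values. Call a bounded measurable function $g\ge0$ on $S$ a \emph{modulus} if $g=|m|$ a.e.\ for some $m\in H^\infty$, and put
\[
\K_g=\{m\in H^\infty:\ |m|\le g\ \text{ a.e.\ on } S\}.
\]
We study two questions: when is $g$ a modulus, and when is $\K_g\neq\{0\}$?

In the disk, for $g$ not a.e.\ zero, Szeg\H o's theorem \cite{Sz} answers both with the condition
\begin{equation}\label{eq:sz}
\int_S\log g\,d\sigma>-\infty .
\end{equation}
For $d\ge2$, Aleksandrov \cite{Al} and L\o w \cite{Lo} proved that non-constant inner functions exist and that every strictly positive continuous function is a modulus. Rudin \cite[Theorem 12.5]{Ru86} showed that $g$ is a modulus if $g/|f|$ is lower semicontinuous for some non-zero $f\in\K_g$. Korenblum and McCarthy \cite{KM93,KM96} showed that (\ref{eq:sz}) is not sufficient even for $\K_g\ne\{0\}$: they found a continuous $g$ with exactly one zero that satisfies (\ref{eq:sz}) and has $\K_g=\{0\}$. Their method, based on ranges of Toeplitz operators, has a counterpart in the Drury--Arveson space \cite{AHMR}. We know of no earlier description of the moduli.

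The condition (\ref{eq:sz}) is only one of many that follow from Jensen's inequality. Call $G$ a \emph{plurisubharmonic weight} if it is continuous and non-negative on $\Bc$, is not identically zero, and $\log G$ is plurisubharmonic in $B$. If such a weight has no zeros in $B$, then
\[
\frac1{2\pi}\int_0^{2\pi}\log G(\varphi(e^{i\theta}))\,d\theta\ \ge\ \log G(\varphi(0))>-\infty
\]
for every holomorphic map $\varphi$ of the unit disk $\D$ into $B$. So Szeg\H o's condition holds on every analytic disk, with a bound that depends only on the center. Averaging over the linear disks gives (\ref{eq:sz}). Our main theorem shows that the Korenblum--McCarthy phenomenon survives all these conditions, and finds the exact modulus of continuity at which it stops.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it Let $d\ge2$.
\begin{enumerate}
\item[(a)] If a plurisubharmonic weight $G$ is H\"older continuous on $\Bc$, then $G|_S$ is the modulus of a non-zero function.
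\item[(b)] Let $\omega$ be a concave modulus of continuity that is not $O(t^\alpha)$ as $t\to0$ for any $\alpha>0$. There is a plurisubharmonic weight $G$, vanishing only at $e_1$, with $|G(z)-G(w)|\le\omega(|z-w|)$ on $\Bc$ and $\K_G=\{0\}$.
\item[(c)] There is a plurisubharmonic weight $G$, vanishing only at $e_1$, with $G|_S\in C^\infty(S)$ and $\K_G=\{0\}$.
\item[(d)] There is a non-negative $g\in C^\infty(S)$, vanishing only at $e_1$, that has $\K_g\ne\{0\}$ but is not a modulus.
\end{enumerate}}

Thus integrals of $\log g$ over analytic disks do not decide our two questions, and the questions have different answers even for smooth $g$. What does carry over from the disk is Szeg\H o's extremal problem. Let $\mathcal C(z,\zeta)=(1-\langle z,\zeta\rangle)^{-d}$ be the Cauchy kernel, and let $\mathcal Q$ be the space of polynomials $q$ in $\zeta,\bar\zeta$ such that $\int_S qp\,d\sigma=0$ for all holomorphic polynomials $p$. Put
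\[
D_g(z)=\inf_{q\in\mathcal Q}\int_S|\mathcal C(z,\zeta)-q(\zeta)|\,g(\zeta)\,d\sigma(\zeta),\qquad z\in B .
\]
For $d=1$ this is the exponential of the Poisson integral of $\log g$. The following theorem answers the general question raised in \cite{KM93}, with no regularity assumption on $g$.

\medskip\noindent
{\bf Theorem \ref{thm:char}.} {\it Let $g\ge0$ be bounded and measurable on $S$. There is $m\in\K_g$ such that $|f|\le|m|$ a.e.\ for every $f\in\K_g$, and
\[
|m(\zeta)|=\lim_{r\to1}D_g(r\zeta)\quad\text{for a.e. }\zeta\in S.
\]
Hence $g$ is a modulus if and only if $D_g(r\zeta)\to g(\zeta)$ a.e., and $\K_g\neq\{0\}$ if and only if $D_g\not\equiv0$.}

\medskip
We have no closed formula for $D_g$ when $d\ge2$. The substance of the theorem is the existence of a largest modulus. It implies, for instance, that $|f|+|h|$, $\max(|f|,|h|)$ and $(|f|^2+|h|^2)^{1/2}$ are moduli for all $f,h\in H^\infty$.

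To prove Theorem~\ref{thm:char}, suppose that $m,f\in\K_g$ and $|m|<|f|$ on a set $E$ of positive measure. Near $E$ we replace $m$ by $(m_r/f_r)f$, where $f_r(z)=f(rz)$. This leaves room to add an oscillating multiple of $f$. The replacement can be made holomorphic with an error that is small compared with $|m|+|f|$, and Baire's theorem finishes the proof. The error estimate is a small-scale version of the compactness of Hankel operators with continuous symbols (``tightness'' in the sense of Cole and Gamelin \cite{CG}). Gaining $L^2$ norm from oscillating terms is the idea behind the constructions of inner functions in \cite{Ru86}.

Part (a) of Theorem~\ref{thm:main} uses the H\"ormander--Bombieri theorem, a familiar source of holomorphic minorants (see \cite{BK}). We apply it on a domain larger than the ball, to avoid a loss at the boundary. Parts (c) and (d) use annuli that pass through $e_1$ and cling to a circle in $S$.

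\section{Preliminary Lemmata}

We take the following facts from \cite[Chapters 2, 3 and 5]{Ru80}. The function $\rho(\zeta,\eta)=|1-\langle\zeta,\eta\rangle|^{1/2}$ is a metric on $S$. Its closed balls $Q(\zeta,t)$ have measure comparable to $t^{2d}$ for $t\le\sqrt2$, and Lebesgue's differentiation theorem holds for them. Functions in $H^\infty$ are reproduced by $\mathcal C$ and by the Poisson kernel $P(z,\eta)=(1-|z|^2)^d|1-\langle z,\eta\rangle|^{-2d}$. In particular, if $g$ is continuous, then a function $m\in H^\infty$ belongs to $\K_g$ if and only if
\begin{equation}\label{eq:limsup}
\limsup_{z\to\zeta}|m(z)|\le g(\zeta)\quad\text{for every }\zeta\in S .
\end{equation}
We write $A(B)$ for the ball algebra and $z=(z_1,z')$. The letter $C$ denotes constants that may change from line to line.

Call a compact set $E\subset S$ \emph{regular} for $h\in H^\infty$ if $h$ has a radial limit at each point of $E$ and
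\[
\lim_{t\to0}\ \sup_{\xi\in E}\ t^{-2d}\int_{Q(\xi,t)}|h-h(\xi)|\,d\sigma=0 .
\]
By Egorov's theorem, applied along $t=2^{-j}$, every set of positive measure contains a regular set of positive measure. Put $E_\delta=\{\zeta\in S:\rho(\zeta,E)\le\delta\}$.

\begin{lemma}\label{lem:hankel}
Let $E$ be regular for $h\in H^\infty$. For $0<\delta<1$ let $r=1-\delta^2$.
\begin{enumerate}
\item[(i)] For each fixed $R$, $\ \sup\{|h(r\zeta)-h(\xi)|:\xi\in E,\ \rho(\zeta,\xi)\le R\delta\}\to0$ as $\delta\to0$.
\item[(ii)] Let $\psi_\delta$ be functions on $S$ that vanish off $E_\delta$ and satisfy
\[
|\psi_\delta|\le L,\qquad |\psi_\delta(\zeta)-\psi_\delta(\eta)|\le L\rho(\zeta,\eta)/\delta,
\]
with $L$ independent of $\delta$. Then the distance in $L^\infty(\sigma)$ from $\psi_\delta(h-h_r)$ to $H^\infty$ tends to $0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho(\zeta,\eta)$ and $k_\delta(\zeta,\eta)=\rho^{-2d}\min(\rho/\delta,\delta/\rho)$. Let $T\ge1$. Summing over dyadic shells shows that the integral of $k_\delta(\zeta,\cdot)$ over $\{\rho<\delta/T\}\cup\{\rho>T\delta\}$ is at most $C/T$. So for bounded $u$,
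\begin{equation}\label{eq:kernel}
\int_S k_\delta(\zeta,\eta)|u(\eta)|\,d\sigma(\eta)\le \frac{C\|u\|_\infty}{T}+\Big(\frac T\delta\Big)^{2d}\int_{Q(\zeta,T\delta)}|u|\,d\sigma .
\end{equation}
For $0\le s\le1$ we have $|1-s\langle\zeta,\eta\rangle|\ge\max(1-s,\rho^2/2)$. Hence
\begin{equation}\label{eq:PC}
P(r\zeta,\eta)\le Ck_\delta(\zeta,\eta),\qquad
|\mathcal C(s\zeta,\eta)-\mathcal C(rs\zeta,\eta)|\le C\rho^{-2d}\min(1,\delta^2/\rho^2).
\end{equation}
For (i), apply the first of these inequalities and (\ref{eq:kernel}) to $u=h-h(\xi)$. Let $\delta\to0$ and then $T\to\infty$.

For (ii), put $\psi=\psi_\delta$, $v=h-h_r$, and
\[
F(z)=\int_S[\mathcal C(z,\eta)-\mathcal C(rz,\eta)]\,\psi(\eta)v(\eta)\,d\sigma(\eta).
\]
Then $F$ is holomorphic in $B$, and for $s<1$
\[
F(s\zeta)-\psi(\zeta)[v(s\zeta)-v(rs\zeta)]
=\int_S[\mathcal C(s\zeta,\eta)-\mathcal C(rs\zeta,\eta)]\,[\psi(\eta)-\psi(\zeta)]\,v(\eta)\,d\sigma(\eta).
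\]
Let $u_\zeta=v$ if $\zeta\in E_\delta$, and $u_\zeta=v1_{E_\delta}$ otherwise. By (\ref{eq:PC}) the right side is at most $CL\int k_\delta(\zeta,\cdot)|u_\zeta|\,d\sigma$ in absolute value, and so is $\psi(\zeta)v(r\zeta)$. Therefore $F\in H^\infty$, and letting $s\to1$ gives
\[
|F(\zeta)-\psi(\zeta)v(\zeta)|\le CL\int_S k_\delta(\zeta,\eta)|u_\zeta(\eta)|\,d\sigma(\eta)\quad\text{a.e.}
\]
Apply (\ref{eq:kernel}) to $u_\zeta$. The integral over $Q(\zeta,T\delta)$ is zero unless $\rho(\zeta,\xi)\le(T+1)\delta$ for some $\xi\in E$. In that case it is at most
\[
\int_{Q(\xi,(2T+1)\delta)}\big(|h-h(\xi)|+|h_r-h(\xi)|\big)\,d\sigma .
\]
By regularity and (i), this is $o(\delta^{2d})$ uniformly in $\xi$. Again let $\delta\to0$ and then $T\to\infty$.
\end{proof}

The remaining two lemmata are needed only for the examples. The first handles weights that depend on one coordinate.

\begin{lemma}\label{lem:slice}
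Let $d\ge2$, let $\Gamma\ge0$ be continuous on $\overline\D$, and let $g(\zeta)=\Gamma(\zeta_1)$. If $\K_g\ne\{0\}$, there is a non-zero holomorphic function $h$ on $\Delta=\{|\lambda-\frac12|<\frac12\}$ with $|h|\le\Gamma$.
\end{lemma}

\begin{proof}
Let $0\ne m\in\K_g$. By (\ref{eq:limsup}) and the maximum principle on the sections $z_1=\text{const}$, we have $|m(z)|\le\Gamma(z_1)$ in $B$. The points $(\lambda,(1-\lambda)y)$, with $\lambda\in\Delta$, $y\in\C^{d-1}$ and $|y|<1$, fill an open subset of $B$. So $h(\lambda)=m(\lambda,(1-\lambda)y)$ is non-zero for some $y$.
\end{proof}

The next lemma shows that a weight which is flat at $e_1$ can be changed by very little in $C^n(S)$ so as to force all its holomorphic minorants to be small at a prescribed point.

\begin{lemma}\label{lem:annulus}
Let $d\ge2$, $a\in B$, $0<\eps,\tau<\frac12$ and $n\ge1$. Let $U$ be an open set containing the intersection of $\Bc$ with the complex line through $a$ and $e_1$. Let $g_0\in C^\infty(S)$ vanish to infinite order at $e_1$. Then there are a plurisubharmonic weight $\Phi$, with $0<\Phi\le1$ and $\Phi|_S\in C^\infty(S)$, and a function $h\in A(B)$, such that
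\begin{enumerate}
\item[(i)] $|\Phi-1|\le\tau$ and $|h-1|\le\tau$ on $\Bc\setminus U$;
\item[(ii)] $\|g_0\Phi-g_0\|_{C^n(S)}\le\tau$;
\item[(iii)] $|h|\le4\eps^{-2}\Phi$ on $S$;
\item[(iv)] $|m(a)|\le2\eps$ for every $m\in\K_\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_N(z)=z_1^Nz_2/M_N$, where $M_N=\max_{\Bc}|z_1^Nz_2|\ge(eN+e)^{-1/2}$. Then
\begin{equation}\label{eq:qN}
q_N\to0\ \text{ uniformly on }\{z\in\Bc:|z'|\ge t\},\ \text{ for each }t>0 .
\end{equation}
Choose $p_N=(\cos\theta_N,\sin\theta_N,0,\dots,0)$ with $0<\theta_N<\pi/2$ and $q_N(p_N)=\eps$. By (\ref{eq:qN}), $\theta_N\to0$.

Take an automorphism $\Theta$ of $B$ that fixes $e_1$ and sends $a$ to $0$. It carries the disk through $a$ and $e_1$ onto the disk $z'=0$. Let $\Theta_N$ be $\Theta$ followed by the rotation through $\theta_N$ that takes $e_1$ to $p_N$. There is $t\in(0,1)$ such that $|z'|\ge t$ on $\Theta_N(\Bc\setminus U)$ for all large $N$. Fix $\nu>0$ with $t^{2\nu}\ge1-\tau$. By (\ref{eq:qN}) we can then fix $N$ so large that $q=q_N$ and $h=(1-q/\eps)^2$ satisfy, on $\Bc$,
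\[
|z'|^\nu<\eps/4\ \text{ where }|q|\ge\eps/4,\qquad
|q|<\eps/4\ \text{ and }\ |h-1|\le\tau\ \text{ where }|z'|\ge t .
\]
From now on we use the coordinates given by $\Theta_N$, which is biholomorphic near $\Bc$. Thus $a=0$, the function $g_0$ is flat at $p=p_N$, and $|z'|\ge t$ on $\Bc\setminus U$.

Let $b=(q-\eps)/(1-\eps q)$. Then $|b|\le1$, and $|b|>\eps/4$ where $|q|\le\eps/2$. Define
\[
\Psi=\begin{cases}\max(|b|,|z'|^\nu)&\text{where }|q|<\eps/2,\\ |b|&\text{where }|q|>\eps/4.\end{cases}
\]
The two formulas agree on the overlap, so $\Psi$ is a plurisubharmonic weight. We have $\Psi\le1$, and $\Psi^2\ge1-\tau$ on $\Bc\setminus U$.

Let $\beta\in C^\infty(S)$, $0\le\beta\le1$, be a cut-off function that equals $1$ near $p$ and is supported in $\{|q|>\eps/4\}$. As $g_0$ is flat at $p$, we can scale $\beta$ down about $p$ until $g_0\beta(1-|b|^2)$ has $C^n$ norm at most $\tau$ in the original coordinates. For $\kappa\in(0,1)$, to be chosen, put
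\[
\gamma=1-(1-\kappa)\beta(1-|b|^2)\quad\text{on }S .
\]
Then $\max(\kappa,|b|^2)\le\gamma\le1$. Also $\gamma\ge\Psi^2$, because $\Psi=|b|$ on the support of $\beta$. By the theorem of Bremermann and Walsh \cite{Wa}, among the functions continuous on $\Bc$, plurisubharmonic in $B$ and at most $\log\gamma$ on $S$ there is a largest one, and it equals $\log\gamma$ on $S$. Call it $\log\Phi$. Then $\max(\kappa,\Psi^2)\le\Phi\le1$, and (i)--(iii) hold for every $\kappa$.

For (iv), consider the annulus
\[
\mathcal A=\{(\lambda,\eps M_N\lambda^{-N},0,\dots,0):\ |\lambda|^2+\eps^2M_N^2|\lambda|^{-2N}<1\}\subset B ,
\]
on which $q=\eps$. It is non-empty because $\eps<1$, and $p$ lies on one of its two boundary circles. On an arc of that circle about $p$ we have $\beta=1$ and $b=0$, hence $\gamma=\kappa$. Fix a circle $|\lambda|=\text{const}$ in $\mathcal A$. By (\ref{eq:limsup}) and the two-constants theorem, we can choose $\kappa$ so small that $|m|\le\eps$ on this circle for all $m\in\K_\Phi$. For such $m$, the Taylor series shows that
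\[
\frac1{2\pi}\int_0^{2\pi}m(e^{i\theta}z_1,e^{-iN\theta}z_2,0,\dots,0)\,d\theta=F(q(z)),
\]
where $F$ is holomorphic in $\D$. We have $|F|\le1$, $F(0)=m(0)$ and $|F(\eps)|\le\eps$. The Schwarz--Pick lemma gives $|m(0)|\le2\eps$.
\end{proof}

\section{The Largest Modulus in $\K_g$}

Throughout this section $g\ge0$ is bounded and measurable. The set $\K_g$ is bounded, closed and convex in the Hardy space $H^2$, so it is compact and metrizable in the weak topology. On bounded sets of $H^2$, weak convergence is the same as pointwise convergence in $B$.

\begin{lemma}\label{lem:perturb}
Let $m,f\in\K_g$, and suppose $|m|<|f|$ on a set of positive measure. Then some sequence in $\K_g$ converges to $m$ weakly but not in the norm of $H^2$.
\end{lemma}

\begin{proof}
Choose $c\in(0,\frac12)$ and a compact set $E$ of positive measure, regular for both $m$ and $f$, on which $|f|\ge2c$ and $|m|\le(1-2c)|f|$. Let $\delta=1/n$ and $r=1-\delta^2$. By Lemma~\ref{lem:hankel}(i), for large $n$,
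\begin{equation}\label{eq:room}
|f_r|\ge c\quad\text{and}\quad|m_r/f_r|\le1-c\quad\text{on }E_\delta .
\end{equation}
Put $\phi_n=\max(0,1-\rho(\cdot,E)/\delta)$. Let $\psi_n=\phi_n/f_r$ on $E_\delta$, and $\psi_n=0$ elsewhere on $S$.

The square of the pseudohyperbolic distance from $r\zeta$ to $r\eta$ is
\[
1-\frac{(1-r^2)^2}{|1-r^2\langle\zeta,\eta\rangle|^2}\le1-\Big(1+\frac{\rho(\zeta,\eta)^2}{\delta^2}\Big)^{-2}\le\frac{2\rho(\zeta,\eta)^2}{\delta^2}.
\]
So the Schwarz--Pick lemma gives $|f_r(\zeta)-f_r(\eta)|\le C\rho(\zeta,\eta)/\delta$, and the functions $\psi_n$ satisfy the hypotheses of Lemma~\ref{lem:hankel}(ii). Hence there are $u_n,v_n\in H^\infty$ and $\eps_n\to0$ with
\[
\|u_n-\psi_n(f-f_r)\|_\infty\le\eps_n,\qquad\|v_n-\psi_n(m-m_r)\|_\infty\le\eps_n .
\]
In particular $u_n$ and $v_n$ tend to $0$ in $H^2$. Since $m(f-f_r)-f(m-m_r)=m_rf-f_rm$, we have
\begin{equation}\label{eq:swap}
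\big|\,m+mu_n-fv_n-[(1-\phi_n)m+\psi_nm_rf]\,\big|\le\eps_n(|m|+|f|)\le2\eps_ng\quad\text{a.e.}
\end{equation}

By the theorem of Aleksandrov and L\o w there is $W_n\in H^\infty$ with $|W_n|=\phi_n+1/n$ a.e. After multiplying $W_n$ by the $n$th power of a fixed non-constant inner function, we may assume that $W_n\to0$ pointwise in $B$. Put
\[
h_n=m+mu_n-fv_n+cfW_n .
\]
By (\ref{eq:room}) and (\ref{eq:swap}),
\[
|h_n|\le\big[(1-\phi_n)+(1-c)\phi_n+2\eps_n+c(\phi_n+1/n)\big]g\le(1+2\eps_n+1/n)g .
\]
So $m_n=h_n/(1+2\eps_n+1/n)$ lies in $\K_g$, and $\|m_n-m-cfW_n\|_2\to0$. Finally, $fW_n\to0$ weakly, while $\|fW_n\|_2^2\ge4c^2\sigma(E)$.
\end{proof}

\begin{theorem}\label{thm:char}
There is $m\in\K_g$ such that $|f|\le|m|$ a.e.\ for every $f\in\K_g$, and
\[
|m(\zeta)|=\lim_{r\to1}D_g(r\zeta)\quad\text{for a.e. }\zeta\in S.
\]
Hence $g$ is a modulus if and only if $D_g(r\zeta)\to g(\zeta)$ a.e., and $\K_g\neq\{0\}$ if and only if $D_g\not\equiv0$.
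\end{theorem}

\begin{proof}
The $H^2$ norm is lower semicontinuous on the compact metric space $\K_g$. By Baire's theorem it is continuous at the points of a dense subset. Let $m$ be such a point. Every sequence in $\K_g$ that tends weakly to $m$ then tends to $m$ in norm. By Lemma~\ref{lem:perturb}, $|f|\le|m|$ a.e.\ for each $f\in\K_g$.

The unit ball of the dual of $L^1(g\,d\sigma)$ consists of the functionals $k\mapsto\int kF\,d\sigma$ with $|F|\le g$. The Szeg\H o projection maps polynomials in $\zeta,\bar\zeta$ to polynomials, so the conjugates of the elements of $\mathcal Q$ are dense in $L^2\ominus H^2$. Thus such a functional annihilates $\mathcal Q$ exactly when $F\in\K_g$. By the Hahn--Banach theorem,
\[
D_g(z)=\max\{|f(z)|:f\in\K_g\}.
\]
It follows that
\[
|m(z)|\le D_g(z)\le\int_SP(z,\eta)|m(\eta)|\,d\sigma(\eta).
\]
Both outer terms have radial limit $|m(\zeta)|$ a.e. Since $g$ is a modulus if and only if $g=|m|$ a.e., the remaining assertions follow.
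\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] The supremum of a uniformly bounded sequence of moduli is a modulus.
\item[(ii)] If $f_j\in H^\infty$, $1\le p<\infty$, and $g=(\sum_j|f_j|^p)^{1/p}$ is bounded, then $g$ is a modulus.
\item[(iii)] If $g$ is continuous and $\K_g$ contains a non-zero $f\in A(B)$, then $g$ is a modulus.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. In (ii), $g$ is the supremum of $|\sum c_jf_j|$ over the finitely supported sequences $(c_j)$ in the unit ball of $(\ell^p)^*$ with rational real and imaginary parts. Part (iii) is essentially a case of Rudin's theorem: $g$ is a.e.\ the supremum of the functions $|f|\max(1,g/(|f|+1/n))$, and these are moduli by the theorem of Aleksandrov and L\o w.
\end{proof}

\section{Proof of the main theorem}

We need the following form of \cite[Theorem 4.4.4]{Ho}.

\begin{lemma}[H\"ormander--Bombieri]\label{lem:HB}
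Let $\Omega\subset\C^d$ be a bounded pseudoconvex domain, and let $\varphi$ be plurisubharmonic in $\Omega$ and bounded near some point. There is a non-zero holomorphic function $f$ on $\Omega$ with $\int_\Omega|f|^2e^{-\varphi}\,dV<\infty$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If a plurisubharmonic weight $G$ is H\"older continuous on $\Bc$, then $G|_S$ is the modulus of a non-zero function.
\item[(b)] Let $\omega$ be a concave modulus of continuity that is not $O(t^\alpha)$ as $t\to0$ for any $\alpha>0$. There is a plurisubharmonic weight $G$, vanishing only at $e_1$, with $|G(z)-G(w)|\le\omega(|z-w|)$ on $\Bc$ and $\K_G=\{0\}$.
\item[(c)] There is a plurisubharmonic weight $G$, vanishing only at $e_1$, with $G|_S\in C^\infty(S)$ and $\K_G=\{0\}$.
\item[(d)] There is a non-negative $g\in C^\infty(S)$, vanishing only at $e_1$, that has $\K_g\ne\{0\}$ but is not a modulus.
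\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Put $G(z)=G(z/|z|)$ for $|z|>1$. After multiplying $G$ by a constant, we may assume that $G\le e^{-20}$ and $|G(z)-G(w)|\le|z-w|^\alpha$ on $\C^d$, where $0<\alpha\le1$. Let $k=3/\alpha$ and
\[
H(z)=\inf_{w\in\C^d}\big(|z-w|^2+G(w)^k\big),\qquad\Omega=\{z:|z|^2<1+H(z)\}.
\]
For each $w$, either $G(w)\ge G(z)/2$ or $|z-w|^\alpha\ge G(z)/2$. Hence
\begin{equation}\label{eq:H}
(G/2)^k\le H\le G^k .
\end{equation}
The function $|z|^2-H(z)$ is a supremum of affine functions. So $\Omega$ is a bounded convex domain containing $B$.

We now build a plurisubharmonic function on $\Omega$ that is close to $\log G$. For integers $j\ge20$ let $s_j=e^{-k(j-2)}$. On the open set $\{z\in\Omega:|\log G(z)+j|<2\}$ we have $|z|<1+s_j$, by (\ref{eq:H}). So $u_j(z)=\log G(z/(1+s_j))$ is plurisubharmonic there, and
\[
|e^{u_j}-G|\le s_j^\alpha=e^{6-3j}\le e^{8-2j}G .
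\]
Let $L_j$ be the increasing affine function tangent to $x+e^x$ at $x=-j$, and put $v_j=L_j(u_j)$. On the same open set $v_j$ is continuous and plurisubharmonic, and
\begin{equation}\label{eq:vj}
|v_j-L_j(\log G)|\le e^{10-2j}.
\end{equation}
For $z\in\Omega$ define
\[
v(z)=\max\{v_j(z):|\log G(z)+j|<1\}
\]
if $G(z)>0$, and $v(z)=-\infty$ if $G(z)=0$. Then $G/e\le e^v\le eG$.

Near a point where $\log G$ is finite and not an integer, $v$ is the maximum of two of the $v_j$. Consider a point where $\log G=-i$ is an integer. If $j=i\pm1$ and $j\ge20$, then $L_i(-i)-L_j(-i)\ge e^{-j-1}$, which exceeds the sum of the two errors in (\ref{eq:vj}). So $v=v_i$ near that point. At the zeros of $G$, the function $v$ tends to $-\infty$. Thus $v$ is plurisubharmonic in $\Omega$.

Take $f$ from Lemma~\ref{lem:HB} with $\varphi=2(kd+1)v$. Let $z\in\Bc$ with $G(z)>0$, and put $t=\frac13(G(z)/4)^k$. If $|w-z|<t$, then $|G(w)-G(z)|\le G(z)/2$ and
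\[
|w|^2<1+3t\le1+(G(w)/2)^k,
\]
so $w\in\Omega$. The mean value inequality on this ball gives
\[
|f(z)|^2\le Ct^{-2d}G(z)^{2kd+2}\le CG(z)^2 .
\]
The zero set of $G$ has no interior in $B$, so $|f|\le CG$ throughout $B$. Hence $f$ tends to $0$ at the zeros of $G$ on $S$, and it is holomorphic near every other point of $S$. So $f|_B$ belongs to $A(B)$, and Corollary~\ref{cor}(iii) applies.
\end{proof}

\begin{proof}[Proof of (b)]
Choose integers $R_1\ge10$ and $R_{n+1}\ge10R_n$ such that
\[
\omega(\delta_ne^{-R_n/3})\ge e^{-R_n/3},\qquad\text{where }\delta_n=e^{-n^4R_n}.
\]
This is possible, for if the inequality failed for some $n$ and all large $R_n$, then $\omega(t)$ would be $O(t^{1/(3n^4+1)})$. By concavity,
\begin{equation}\label{eq:omega}
\min(e^{-R_n/3},\,t/\delta_n)\le\omega(t)\qquad(t\ge0).
\end{equation}
The variable $w=1/(1-\lambda)$ carries $\overline\D\setminus\{1\}$ to $\{\re w\ge\frac12\}$, and the disk $\Delta$ of Lemma~\ref{lem:slice} to $\{\re w>1\}$. Put $N_n=nR_n$ and
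\[
x_n=\frac{R_n-w}{R_n+w},\qquad p_n=x_n^{N_n}-4^{-N_n},\qquad u_n=\frac1{2n^3}\log(|p_n|^2+\delta_n^2).
\]
The sets $\Delta_n=\{|x_n|\le\frac12\}$ are disjoint disks, with diameters $[R_n/3,3R_n]$. We have $|dx_n/dw|\le2/R_n$, and $|p_n|\ge\frac12|x_n|^{N_n}$ off $\Delta_n$. Therefore
\[
|\nabla_wu_n|\le 8/n^2\ \text{ off }\Delta_n,\qquad|\nabla_wu_n|\le1/\delta_n\ \text{ on }\Delta_n .
\]
Also $u_n\le n^{-3}$ for $\re w\ge\frac12$, and $u_n\ge-(3n+1)n^{-3}$ at $w=1$. So $\sum u_n$ converges in $C^1$ on compact subsets of $\{\re w\ge\frac12\}$. Define
\[
\Gamma(\lambda)=|w|^{-2}\exp\Big(-\re w+\sum_nu_n\Big),\qquad\Gamma(1)=0 .
\]
Then $G(z)=\Gamma(z_1)$ is a plurisubharmonic weight that vanishes only at $e_1$.

Regard the $\Delta_n$ as disks in the $\lambda$-plane. Since $|dw/d\lambda|=|w|^2$, we have $|\nabla_\lambda\Gamma|\le C$ outside their union. On $\Delta_n$,
\[
\Gamma\le CR_n^{-2}e^{-R_n/3},\qquad|\nabla_\lambda\Gamma|\le CR_n^{-2}/\delta_n .
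\]
By (\ref{eq:omega}), the change in $\Gamma$ along a segment of length $t$ is at most $Ct+C\sum_nR_n^{-2}\omega(t)\le C\omega(t)$. So a constant multiple of $G$ has the required modulus of continuity.

By Lemma~\ref{lem:slice}, it remains to show that a holomorphic function $h$ on $\{\re w>1\}$ with $|h|\le\min(1,\Gamma)$ is zero. Fix $n$, and write $N=N_n$ and $R=R_n$. On $\Delta_n$ expand $h=\sum c_jy^j$ in the variable $y=4x_n$. Then $|c_j|\le2^{-j}$. Where $y^N=1$ we have $u_n=-N$, so $|h|\le Ce^{-N}$. Averaging $y^{-j}h$ over these $N$ points gives
\[
|c_j+c_{j+N}+c_{j+2N}+\cdots|\le Ce^{-N}\qquad(0\le j<N).
\]
Hence $|c_j|\le C2^{-N}$ for all $j$, and $|h|\le C2^{-N}$ on $\{|x_n|\le\frac18\}$, with $C$ independent of $n$.

The function $b=(w-R)/(w+R-2)$ maps $\{\re w>1\}$ onto $\D$, and
\[
\{|b|\le\tfrac1{11}\}\subset\{|w-R|\le R/5\}\subset\{|x_n|\le\tfrac18\}.
\]
For fixed $w$ and large $n$, the three circles theorem gives
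\[
\log|h(w)|\le\frac{\log(1/|b(w)|)}{\log11}\,(\log C-nR\log2).
\]
As $n\to\infty$ we have $R\log(1/|b(w)|)\to2(\re w-1)>0$. So $h(w)=0$.
\end{proof}

\begin{proof}[Proof of (c) and (d)]
Both examples come from one construction. Let
\[
F_0(z)=\exp\big(-(1-z_1)^{-1/2}\big),\qquad G_0=|F_0|.
\]
Then $F_0\in A(B)$ and $G_0\le1$. The only zero of $G_0$ is $e_1$, and $G_0|_S$ is $C^\infty$ and flat at $e_1$. Given $a_n$, $\eps_n$ and $U_n$, we apply Lemma~\ref{lem:annulus} successively for $n=1,2,\dots$, with $\tau=2^{-n-1}$ and $g_0=G_{n-1}|_S$. This gives $\Phi_n$ and $h_n$, and we put $G_n=G_{n-1}\Phi_n$. The $G_n$ decrease to a function $G$, and $G|_S\in C^\infty(S)$ by (ii). By (i), $G$ is positive at each point of $\Bc\setminus\{e_1\}$ that lies in only finitely many $U_n$. Since $G\le\Phi_n$, (iv) gives
\begin{equation}\label{eq:small}
|m(a_n)|\le2\eps_n\qquad\text{for all }m\in\K_G\text{ and all }n.
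\end{equation}

Let $\pi(z)=z'/(1-z_1)$. The complex line through $a\in B$ and $e_1$ consists of $e_1$ and the points where $\pi(z)=\pi(a)$. It meets $\Bc$ in the disk
\[
(1+|\pi(a)|^2)|1-z_1|^2\le2\re(1-z_1),
\]
on which $|z-e_1|\le2(1+|\pi(a)|^2)^{-1/2}$.

\smallskip
(c) For $k\ge1$ the set $V_k=\{a\in B:|\pi(a)|>2k\}$ is open and non-empty. By Montel's theorem and the identity theorem, there are a finite set $A_k\subset V_k$ and $t_k\in(0,\frac12)$ with the following property: if $\|m\|_\infty\le1$ and $|m|\le2t_k$ on $A_k$, then $|m(z)|\le1/k$ for $|z|\le\frac12$. List the points of $A_1,A_2,\dots$ in order as $a_1,a_2,\dots$. If $a_n$ is taken from $A_k$, let $\eps_n=t_k$ and $U_n=\{|z-e_1|<1/k\}$.

By (i), $\sum\log\Phi_n$ converges uniformly on compact subsets of $\Bc\setminus\{e_1\}$. As $G\le G_0$, it follows that $G$ is a plurisubharmonic weight vanishing only at $e_1$. By (\ref{eq:small}), every $m\in\K_G$ vanishes for $|z|\le\frac12$. So $\K_G=\{0\}$.

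\smallskip
(d) Let $Y\subset\{y\in\C^{d-1}:|y|\le\frac12\}$ be compact, nowhere dense and of positive measure. Let $X=\{z\in\Bc\setminus\{e_1\}:\pi(z)\in Y\}$. Choose $a_n\in B$ that cluster at every point of $X\cap B$, and such that the points $\pi(a_n)$ are distinct, lie outside $Y$, and have distance to $Y$ tending to $0$. The $\pi(a_n)$ then have pairwise disjoint open neighborhoods $O_n$ that miss $Y$. Let $\eps_n=\frac1{12}$, $M=4\cdot12^2$, and
\[
U_n=\pi^{-1}(O_n)\cup\{|z-e_1|<M^{-n}\}.
\]
A point that lies in $j+1$ of the $U_n$, where $j\ge1$, is within $M^{-j}$ of $e_1$. So $g=G|_S$ vanishes only at $e_1$. For the same reason, (i) and (iii) show that
\[
f_n=(1-z_1)F_0h_1\cdots h_n
\]
satisfies $|f_n|\le CG_n$ on $S$, with $C$ independent of $n$. A subsequence of $f_n/C$ therefore converges to a function $f\in\bigcap_n\K_{G_n}=\K_g$.

The set $X_0=\{z\in X:|1-z_1|>1\}$ misses every $U_n$. It meets $B$, and by (i) $f$ has no zeros on $X_0\cap B$. So $\K_g\ne\{0\}$. Moreover $\sigma(X_0\cap S)>0$, because $\pi$ is a submersion on $S\setminus\{e_1\}$ and $X_0$ contains an arc of each fiber over $Y$. By (i),
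\[
g\ge\tfrac12G_0>\tfrac1{2e}>\tfrac16\quad\text{on }X_0\cap S .
\]
On the other hand, (\ref{eq:small}) shows that every $m\in\K_g$ satisfies $|m|\le\frac16$ on $X\cap B$. Each point of $X\cap S$ is the end of a non-tangential segment in $X\cap B$, so $|m|\le\frac16$ a.e.\ on $X\cap S$. Hence $g$ is not a modulus.
\end{proof}

We end with the exact rate for weights that depend monotonically on the distance to $e_1$. It shows that if one asks only for the properties obtained in \cite{KM93}, then $\exp(-1/|\zeta-e_1|)$ will do. As we recall, \cite{KM96} credits H.~Alexander with a simple example having those properties. We have not seen it, and it may overlap with this observation.

\begin{proposition}
Let $d\ge2$, let $\phi:(0,2]\to[0,\infty)$ be continuous and non-increasing, and let $g(\zeta)=\exp(-\phi(|\zeta-e_1|))$, extended continuously to $e_1$. If $\int_0^2\phi(t)\,dt<\infty$, then $g$ is a modulus. Otherwise $\K_g=\{0\}$.
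\end{proposition}

\begin{proof}
On $S$ we have $g(\zeta)=\Gamma(\zeta_1)$, where $\Gamma(\lambda)=\exp(-\phi(\sqrt{2\re(1-\lambda)}\,))$. On $\partial\Delta$, $\log\Gamma(\lambda)=-\phi(\sqrt2\,|1-\lambda|)$. If $\int\phi=\infty$, this is not integrable. So no non-zero holomorphic function on $\Delta$ is dominated by $\Gamma$, and Lemma~\ref{lem:slice} gives $\K_g=\{0\}$.

If $\int\phi<\infty$, the series
\[
F(\lambda)=\sum_{j\ge0}\frac{2^{3-j}\phi(2^{-j})}{2^{1-j}+1-\lambda}
\]
converges locally uniformly on $\overline\D\setminus\{1\}$. All its terms have non-negative real part, and the $j$th has real part at least $\phi(2^{-j})$ where $|1-\lambda|\le2^{1-j}$. So $\re F(\zeta_1)\ge\phi(|1-\zeta_1|)\ge\phi(|\zeta-e_1|)$. Thus $\frac12(1-z_1)e^{-F(z_1)}$ belongs to $A(B)\cap\K_g$, and Corollary~\ref{cor}(iii) applies.
\end{proof}

By comparison, (\ref{eq:sz}) holds for these weights exactly when $\int_0^2\phi(t)\,t^{2d-2}\,dt<\infty$.

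\begin{thebibliography}{99}

\bibitem{Al} A.B. Aleksandrov. The existence of inner functions in the ball. {\em Mat. Sb.}, 118(160):147--163, 1982.

\bibitem{AHMR} A. Aleman, M. Hartz, J.E. McCarthy and S. Richter. The common range of co-analytic Toeplitz operators on the Drury--Arveson space. arXiv:2105.01110.

\bibitem{BK} T.Yu. Baiguskarov and B.N. Khabibullin. Holomorphic minorants of plurisubharmonic functions. arXiv:1603.01878.

\bibitem{CG} B.J. Cole and T.W. Gamelin. Tight uniform algebras and algebras of analytic functions. {\em J. Funct. Anal.}, 46:158--220, 1982.

\bibitem{Ho} L. H\"ormander. {\em An Introduction to Complex Analysis in Several Variables}. Third edition, North-Holland, Amsterdam, 1990.

\bibitem{KM93} B. Korenblum and J.E. McCarthy. Moduli of bounded holomorphic functions in the ball. arXiv:math/9309202, 1993.

\bibitem{KM96} B. Korenblum and J.E. McCarthy. The range of Toeplitz operators on the ball. {\em Rev. Mat. Iberoamericana}, 12(1):47--61, 1996.

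\bibitem{Lo} E. L\o w. Inner functions and boundary values in $H^\infty(\Omega)$ and $A(\Omega)$ in smoothly bounded pseudoconvex domains. {\em Math. Z.}, 185:191--210, 1984.

\bibitem{Ru80} W. Rudin. {\em Function Theory in the Unit Ball of $\C^n$}. Springer-Verlag, Berlin, 1980.

\bibitem{Ru86} W. Rudin. {\em New Constructions of Functions Holomorphic in the Unit Ball of $\C^n$}. CBMS No.~63, American Mathematical Society, Providence, 1986.

\bibitem{Sz} G. Szeg\H o. \"Uber die Randwerte einer analytischen Funktion. {\em Math. Ann.}, 84:232--244, 1921.

\bibitem{Wa} J.B. Walsh. Continuity of envelopes of plurisubharmonic functions. {\em J. Math. Mech.}, 18:143--148, 1968.

\end{thebibliography}
\end{document}
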